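\documentclass[11pt]{article}
\usepackage{natbib,enumerate}
\bibpunct[, ]{(}{)}{,}{a}{,}{,}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Optimal Heavy-Traffic Delay in Dynamic Pickup and Delivery Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fleet of unit-capacity vehicles serves a Poisson stream of pickup and delivery requests in a planar region. The load factor $\rho$ that governs stability is known, but the growth of the optimal mean delay as $\rho\uparrow1$ has been open. We prove that when pickups and deliveries are imbalanced throughout the region, as in any zone-based model with no exactly balanced zone, the optimal delay is asymptotic to an explicit constant times $(1-\rho)^{-1}$. The constant is a Pollaczek--Khinchine expression in which trip lengths are corrected by a Kantorovich potential. When the pickup and delivery densities coincide, the optimal delay has exact order $(1-\rho)^{-2}$. We also give sharp worst-case exponents between these extremes, in terms of the area on which the flow of empty vehicles is small.
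\end{abstract}

\section{Introduction}
\paragraph{Background.}
A taxi spends part of its time carrying passengers and part of it driving empty to the next one. The empty legs get shorter when there are more waiting requests to choose from, so the efficiency of a fleet depends on its backlog. The standard model of this trade-off is the dynamic pickup and delivery problem with unit capacity, also called the dynamic stacker crane problem.

There are $m$ vehicles, moving at speed at most one in a compact convex set $\Omega\subset\mathbb{R}^2$ with nonempty interior. Requests arrive in a Poisson process of rate $\lambda$. Each has a pickup point $X$ and a destination $Y$, both revealed on arrival. All these points are independent, with laws $\mu$ and $\nu$ that have bounded densities $f$ and $g$. A vehicle carries one request at a time and keeps it until delivery. The system starts empty, and $N(t)$ is the number of undelivered requests at time $t$. Following Little's law, we define the mean delay of a policy as
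\[
T=\limsup_{t\to\infty}\frac1{\lambda t}\int_0^t\E N(s)\,ds .
\]
The problem is to find $T^\star$, the infimum of $T$ over nonanticipating, possibly randomized, policies.

\citet{SP} studied one vehicle with uniform densities, following the analysis of the traveling repairman by \citet{BvR}. \citet{PTF} obtained bounds for several vehicles when $f=g$ and the region is three-dimensional. \citet{TPF} formulated the problem for general $f$ and $g$ and settled the question of stability. The load factor is
\[
\rho=\frac{\lambda}{m}\big(\E|X-Y|+W(\nu,\mu)\big),
\]
where $W$ is the Wasserstein distance of order one. The second term is the empty travel needed to return vehicles from deliveries to pickups.

To our knowledge, the order of $T^\star$ as $\rho\uparrow1$ has not been determined in the plane. The repairman's delay is of order $(1-\rho)^{-2}$, because the nearest of $n$ waiting requests is at distance of order $n^{-1/2}$. One might expect the same here, perhaps with the logarithm that appears in planar random matching \citep{AKT}. For uniform supply and demand, \citet{Kanoria} showed that this logarithm is absent when matches are made dynamically from a pool of fixed size.

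\paragraph{Main result.}
We prove that imbalanced demand leads to a different law. Put $\varphi=f-g$. By Kantorovich duality, $W(\nu,\mu)$ is the maximum of $\int\psi\varphi$ over $1$-Lipschitz functions $\psi$. Fix a maximizer $u$ and define the \emph{work} of a request by
\[
S=|X-Y|+u(X)-u(Y)\ge0 .
\]
Let $\bar s=\E S$, so that $\rho=\lambda\bar s/m$, and let $s^\star$ be the essential supremum of $S$. Under a nondegeneracy condition on the flow of empty vehicles, we prove that
\begin{equation}\label{eq:main}
\lim_{\rho\uparrow1}\,(1-\rho)\,T^\star=\frac{\E S^2}{2\,m\,s^\star}.
\end{equation}
The condition holds, for example, whenever $f$ and $g$ are constant on each of finitely many polygonal zones covering $\Omega$ and differ on every zone, by however little.

The reason is that under imbalance, empty vehicles must travel macroscopic distances in any case. Missing the ideal pickup point sideways by a small distance then has a quadratic cost, and missing it along the direction of travel has no net cost. A pool of $o((1-\rho)^{-1})$ requests turns out to be enough to make the avoidable travel per trip $o(1-\rho)$. What remains is an ordinary queue.

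A quadratic gain of this kind is known for static empirical transport between measures with separated supports \citep{MNW}. Here the supports may overlap, no smoothness of $u$ is assumed, and the composition of the pool must be controlled over time. The queueing part of the proof uses three standard devices of heavy-traffic control: a workload defined by dual variables, discrete review with safety stocks, and holding the backlog in the cheapest class \citep{Harrison,HL}.

\paragraph{Other results.}
Our condition says that the set on which the empty flow is at most $t$ has area $O(t^\alpha)$ for some $\alpha>1/2$. The threshold is sharp, since \eqref{eq:main} can fail at $\alpha=1/2$. For $\alpha\le1/2$ the worst-case delay exponent is exactly $(2-\alpha)/(1+\alpha)$. In particular, smooth densities that cross transversally have $T^\star=(1-\rho)^{-1+o(1)}$. Finally, $T^\star=O((1-\rho)^{-2})$ for all densities, and this is the exact order when $f=g$.

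\section{Imbalanced demand yields a Pollaczek--Khinchine law}
\subsection{The result}
Write $\eps=1-\rho$, and $|E|$ for the area of a set $E$. Constants $c,C$ and those in $O(\cdot)$ may depend on fixed data, but not on $\eps$. The notation $\Ot(\cdot)$ also hides powers of the logarithm of the small parameter. A quantity is \emph{negligible} if it is $O(\eps^k)$ for every $k$. We write $\|\cdot\|_k$ for the $L^k$ norm of a random variable.

We use the decomposition of $\Omega$ into transport rays \citep{EG,CFM}. The following form is the case $CD(0,2)$ of Theorems~1.4 and~1.5 of \citet{Klartag}.

\begin{lemma}\label{lem:rays}
Up to a null set, $\Omega$ is the disjoint union of a set on which $\varphi=0$ and a family of open segments, called rays, along which $u$ increases at unit rate. Area on the union of the rays is a mixture of measures carried by the individual rays. For almost every ray, this measure has a positive concave density $J$ with respect to length, and $\int\varphi J=0$ along the ray.
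\end{lemma}

For $x$ on a ray, let $e(x)=\nabla u(x)$ be the direction of the ray, and let $I(x)$ be the integral of $\varphi J$ over the part of the ray ahead of $x$. An optimal coupling of $\nu$ and $\mu$ moves mass only forward along rays, and the endpoints of rays form a null set \citep{CFM}. Hence $I\ge0$ on almost every ray. The \emph{transport density} is $\sigma=I/J$ on the rays and $\sigma=0$ elsewhere. It measures the flow of empty vehicles per unit width. Our condition is
\begin{equation}\label{eq:H}
|\{x\in\Omega:\sigma(x)\le t\}|=O(t^\alpha)\quad\text{as }t\downarrow0. \tag{$H_\alpha$}
\end{equation}

Let $\psi$ be $1$-Lipschitz and put $h=\psi-u$. Along a ray, $I'=-\varphi J$ and $I$ vanishes at both ends. Integration by parts gives
\begin{equation}\label{eq:Delta}
\Delta(\psi):=W(\nu,\mu)-\int\psi\varphi=\int\sigma\,(1-\nabla\psi\cdot e)\ge\frac12\int\sigma|\nabla h|^2 .
\end{equation}
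Under \eqref{eq:H}, therefore, $u$ is unique up to a constant and $S$ does not depend on its choice. The next result, proved in the Appendix, gives conditions that can be read directly from the densities.

\begin{proposition}\label{prop:check}
\begin{enumerate}[(a)]
\item Let $\mathcal Z$ be a finite union of compact curves of finite length, and let $c>0$. If on each component of $\Omega\setminus\mathcal Z$ either $\varphi\ge c$ or $\varphi\le-c$, then \eqref{eq:H} holds for every $\alpha<1$.
\item If $\varphi$ is Lipschitz and $|\{|\varphi|\le\tau\}|=O(\tau)$, then \eqref{eq:H} holds with $\alpha=1/2$.
\end{enumerate}
\end{proposition}

For the rest of this section, assume \eqref{eq:H} with $\alpha\in(0,1)$. Fix $\eta\in(0,\alpha/4)$ and set
\begin{equation}\label{eq:par}
\beta=\max\{3/2,\,2-\alpha\},\qquad \Lambda=\eps^{-\eta},\qquad a=(\eps/\Lambda)^{1/(1+\alpha)},\qquad L=\Lambda^4a^{-\beta}/\eps .
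\end{equation}
A \emph{tape} is an i.i.d.\ sequence of requests whose law has a density with values in $[1-a,1+a]$ with respect to $\mu\otimes\nu$. Let $S_j$ be the work of its $j$th request. The key fact is that a vehicle with a small buffer can process a tape at very nearly one unit of work per unit time.

\begin{lemma}\label{lem:run}
For small $\eps$ there is $n_0=\Ot(\eps L/\Lambda)$ with the following property. For every tape and starting point, one vehicle can draw requests from the tape in order during $[0,L]$ and serve them, using no information about undrawn requests, so that:
\begin{enumerate}[(a)]
\item At most $n_0$ drawn requests are undelivered at any time, and all are delivered by time $L+O(n_0)$.
\item If $d(t)$ is the number drawn by time $t$, then for each fixed $k$, uniformly over tapes and starting points,
\[
\|d(L)\|_k=O(L),\qquad \Big\|\sup_{t\le L}\Big|\sum_{j\le d(t)}S_j-t\Big|\,\Big\|_k=\Ot(\eps L/\Lambda).
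\]
\end{enumerate}
\end{lemma}

We first deduce the main theorem, and then prove the lemma in Section~\ref{sec:why}. Our policies sometimes generate \emph{phantom} requests, which are driven like real ones but do not count in $N(t)$. We also use the bound of \citet{Kingman} in the following form. Suppose $R_0=0$ and $0\le R_{n+1}\le(R_n+\xi_n)^+$, where, given the past, $\xi_n$ has mean at most $-d<0$ and second moment at most $v$. Squaring and summing gives
\begin{equation}\label{eq:kingman}
\frac1n\sum_{j<n}\E R_j\le\frac{v}{2d}.
\end{equation}

\begin{theorem}\label{thm:main}
If \eqref{eq:H} holds for some $\alpha>1/2$, then \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Give an empty vehicle at $z$ the value $-u(z)$, and a loaded vehicle at $z$ with destination $y$ the value $|z-y|-u(y)$. Let $Z(t)$ be the sum of these values and of the work of all requests awaiting pickup. Then $Z$ is unchanged at pickups and deliveries, jumps by $S$ at each arrival, and otherwise decreases at rate at most $m$. Moreover $-C\le Z(t)\le s^\star N(t)+C$. Hence
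\[
s^\star N(t)+2C\ge\sup_{0\le s\le t}\big\{\text{work arriving in }(s,t]-m(t-s)\big\}.
\]
The right side is the workload of an $M/G/1$ queue with speed $m$, whose mean tends to $\lambda\E S^2/(2m\eps)$. Thus, for all densities,
\begin{equation}\label{eq:lower}
T^\star\ge\frac{\E S^2}{2ms^\star\eps}-O(1).
\end{equation}

\emph{The policy.} Fix $\zeta\in(0,s^\star)$. An arrival with $S>s^\star-\zeta$ is put in class~2 with probability $1/2$. All other arrivals are put in class~1. Let $p_i\in(0,1)$ be the probability of class $i$, and $s_i>0$ its mean work. Then $s_2>s^\star-\zeta$. Set
\[
b_0=\Lambda\sqrt L+\eps L,\qquad \delta=\Lambda b_0/L,\qquad b=\Lambda^2b_0 .
\]
Since $\beta+\alpha\ge2$, $a\le\sqrt\eps$ and $\eta<\alpha/4$, we have
\begin{equation}\label{eq:delta}
\delta\le\Lambda^{1/2}a^{3/2}+\Lambda^2a^{1+\alpha}=o(a).
\end{equation}

Divide time into periods of length $L+Cn_0=L+o(\eps L)$. The policy keeps a queue for each class, an overflow queue, and two numbers $q_1,q_2$, initially equal to $b$. At the start of a period it chooses the sign $+$ if $q_1\le2b$ and the sign $-$ otherwise, and sets $p_1'=p_1\mp\delta$ and $p_2'=p_2\pm\delta$.

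Each vehicle then runs the rule of Lemma~\ref{lem:run}. To draw a request, it picks class $i$ with probability $p_i'$ and takes the oldest request in that queue. If the queue is empty, it generates a phantom with the law of that class. Until a request is drawn, the policy uses only its class. Given the past, the vehicles therefore read independent i.i.d.\ sequences, which are also independent of the arrival times and classes in the period. By \eqref{eq:delta}, these sequences are tapes. The last $Cn_0$ time units suffice to finish all drawn requests and to serve one request from the overflow queue.

Let $\xi_i(t)$ be the number of class-$i$ arrivals minus the number of class-$i$ draws in the first $t$ time units of the period. Let $\xi_i$ be its final value, and put $U=\max_i\sup_{s,t}|\xi_i(t)-\xi_i(s)|$. The period is \emph{good}, an event denoted by $\mathcal G$, if $U\le b$ and $\xi_1$ has the chosen sign. After a good period, replace $q_i$ by $\max\{q_i+\xi_i,b\}$. After any other period, leave $q_1,q_2$ unchanged and move that period's undrawn arrivals to the overflow queue.

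A class queue that starts a period at length $n$ has length at most $\max\{n+\xi_i(t),U\}$ at time $t$. By induction, queue $i$ starts every period at length at most $q_i$. The sign rule keeps $q_1\in[b,3b]$ and gives $q_1+\xi_1\ge b$ in good periods. Define
\[
R=\big(s_1q_1+s_2q_2-(3s_1+s_2)b\big)^+,\qquad \xi=s_1\xi_1+s_2\xi_2 .
\]
If $q_2$ is reset to $b$, the next value $R'$ of $R$ is zero. So in all cases
\begin{equation}\label{eq:lindley}
R'\le(R+\xi\mathbf 1_{\mathcal G})^+ .
\end{equation}

\emph{One period.} The estimates in this step are conditional on the past and uniform in it. Let $s'=p_1's_1+p_2's_2=\bar s+O(\delta)$. By Lemma~\ref{lem:run}(b) and Markov's inequality, outside an event of negligible probability every vehicle has $d(L)\le\Lambda L$ and $|\sum_{j\le d(t)}S_j-t|\le\eps L$ for all $t\le L$. Apply Hoeffding's inequality to the first $\Lambda L$ requests of each tape, and the Poisson tail bound to the arrivals. Outside an event of negligible probability, uniformly over the period,
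\[
\xi_i(t)=mt\Big(\frac{p_i}{\bar s}-\frac{p_i'}{s'}\Big)+O(b_0).
\]
The bracket equals $\pm\delta s_2/(\bar ss')$ for $i=1$ and $\mp\delta s_1/(\bar ss')$ for $i=2$. Since $\delta L=\Lambda b_0=b/\Lambda$, the probability of $\mathcal G^c$ is negligible. All moments of the numbers of arrivals and draws are polynomial in $1/\eps$, so $\mathcal G^c$ also contributes negligibly to their moments.

Let $\hat S$ denote $s_i$ for a request of class $i$. Let $A$ be the sum of $\hat S$ over the period's arrivals, and let $M_v$ be the sum of $S-\hat S$ over the draws of vehicle $v$. By Lemma~\ref{lem:run}(b),
\[
\xi=-m\eps L+(A-\E A)+\sum_{v=1}^mM_v+\mathcal E,\qquad \|\mathcal E\|_2=o(\eps L).
\]
The variables $A,M_1,\dots,M_m$ are independent, and $\operatorname{Var}A=\lambda L(\E\hat S^2+o(1))$. Given a vehicle's own randomization, $d(L)$ is a stopping time for its tape. Wald's identities give $\E d(L)=(1+o(1))L/\bar s$, $\E M_v=0$ and $\E M_v^2=(L/\bar s)(\E(S-\hat S)^2+o(1))$. Since $\E\hat S^2+\E(S-\hat S)^2=\E S^2$ and $m/\bar s=\lambda/\rho$, we obtain
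\[
\E[\xi\mathbf 1_{\mathcal G}]=-(1+o(1))m\eps L,\qquad
\E[\xi^2\mathbf 1_{\mathcal G}]\le(1+o(1))\lambda L\,\E S^2+O(\eps Lb_0).
\]

\emph{The long-run average.} By \eqref{eq:kingman} and \eqref{eq:lindley}, the average of $\E R$ over periods is at most $(1+o(1))\lambda\E S^2/(2m\eps)+O(b)$. The input to the overflow queue in a period has negligible first two moments, so by the same squaring argument its average length is $O(1)$. During a period, the number of other undelivered requests is at most
\[
q_1+q_2+2U+mn_0\le R/s_2+2U+O(b),
\]
and $\E U=O(b)$. Put $\gamma=\beta/(1+\alpha)<2$. Then $\eps L\le\Lambda^6\eps^{-\gamma}$, so $b\le\Lambda^8(\eps^{-\gamma}+\eps^{-(1+\gamma)/2})$. We have proved, for every $\alpha\in(0,1)$ for which \eqref{eq:H} holds,
\begin{equation}\label{eq:upper}
T^\star\le(1+o(1))\frac{\E S^2}{2m(s^\star-\zeta)\eps}+O\Big(\eps^{-8\eta}\big(\eps^{-\gamma}+\eps^{-(1+\gamma)/2}\big)\Big).
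\end{equation}
Under the hypothesis of the theorem we may take $\alpha\in(1/2,1)$. Then $\gamma<1$, and the last term is $o(1/\eps)$ for small $\eta$. Letting $\eps\downarrow0$ and then $\zeta\downarrow0$ matches \eqref{eq:lower}.
\end{proof}

\subsection{Why a small buffer suffices}\label{sec:why}
Define the \emph{waste} of an empty leg from $y$ to $x$ by
\[
\omega(y,x)=|x-y|-u(x)+u(y)\ge0 .
\]
A vehicle at $y$ that serves a request $(x,y')$ with work $S$ takes time
\begin{equation}\label{eq:time}
|y-x|+|x-y'|=S+\omega(y,x)+u(y')-u(y).
\end{equation}
The last two terms telescope, so proving Lemma~\ref{lem:run} amounts to keeping the waste small.

Waste vanishes along rays. This suggests storing requests in thin cells aligned with the rays, of width $a$ and length about $\sigma$. We express the quality of such a partition in dual form: a nearly optimal potential differs from $u$ by almost a constant on each cell. Here $\osc_Eh=\sup_Eh-\inf_Eh$.

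\begin{proposition}\label{prop:cells}
Assume \eqref{eq:H} with $\alpha\in(0,1)$. For small $a$ there are a finite partition of $\Omega$ into cells $C_i$ and numbers $t_i\ge a$ such that
\[
|C_i|=O(at_i),\qquad \sum_i\sqrt{t_i/a}=\Ot(a^{-\beta}),
\]
and, uniformly over $1$-Lipschitz functions $\psi$,
\[
\sum_i|C_i|\osc_{C_i}(\psi-u)\le o(1)\,\Delta(\psi)+\Ot(a^{1+\alpha}).
\]
\end{proposition}

The construction is given in the Appendix. It remains to keep every cell stocked. We do so by serving each cell slightly faster when it is fuller, in a way that makes the stocks independent.

\begin{proof}[Proof of Lemma~\ref{lem:run}]
\emph{The rule.} Let $\mu'$ be the law of the pickup point on the tape, and $\nu_x$ the conditional law of the destination given the pickup point $x$. They have densities $1+O(a)$ with respect to $\mu$ and $\nu$. Take the partition of Proposition~\ref{prop:cells}, put $\mu_i=\mu'(C_i)$, and ignore cells with $\mu_i=0$. Set
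\[
V_i=\lceil\Lambda^4t_i/a\rceil,\qquad B_i=\lceil\Lambda\sqrt{V_i}\,\rceil,\qquad n_0=1+2\sum_iB_i .
\]
Then $n_0=\Ot(\Lambda^3a^{-\beta})=\Ot(\eps L/\Lambda)$.

The vehicle keeps a buffer of requests and counters $Q_i$, such that $Q_i-V_i+B_i$ buffered requests have their pickup point in $C_i$. Initially the $Q_i$ are independent Poisson variables with means $V_i$. The buffer is filled accordingly with phantoms, which have fixed pickup points in the right cells and independent destinations with law $\nu$. The vehicle first drives to an independent point with law $\nu$.

It then runs a virtual clock, which takes no real time and is paused while the vehicle moves. Put $\theta_i=Q_i/V_i-1$ and $\kappa=\sum_i\mu_i(1+\theta_i)$. There are two kinds of events.
\begin{enumerate}[(i)]
\item At rate $1$, the next request on the tape is drawn into the buffer.
\item At rate $\kappa$, a request is served. Let $z_i$ be the pickup point of the oldest buffered request in $C_i$, and let $\pi$ put mass $\mu_i(1+\theta_i)/\kappa$ at $z_i$. Let $x$ be the pickup point of the previous request served; read $\nu_x$ as $\nu$ if there was none or it was an initial phantom. Take an optimal coupling of $\nu_x$ and $\pi$. Sample $z_i$ from its conditional law given the vehicle's position, and serve that request.
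\end{enumerate}
The rule \emph{aborts} when some $|Q_i-V_i|\ge B_i$, or when virtual time reaches $H=4L/\bar s$. On aborting, or at real time $L$ if that is earlier, the vehicle stops drawing and serves the remaining drawn requests in any order. This gives (a). It also gives $\|d(L)\|_k=O(L)$, since $d(L)$ is at most a Poisson variable with mean $H$. Before an abort, every cell is stocked and $|\theta_i|\le2/\Lambda\le1/2$.

\emph{The counters.} For the analysis, continue the rule until it aborts, regardless of real time. Consider the filtration that reveals the destination of a request only when the empty leg starting there is chosen, and reveals everything else as it occurs. By induction over the events, the unrevealed destinations are conditionally independent, each with its law $\nu_x$. Indeed, a choice in (ii) uses only the current position, which is then revealed.

It follows that in (ii) the position has conditional law $\nu_x$ and the chosen point has conditional law $\pi$. So $Q_i$ increases at rate $\mu_i$ and decreases at rate $\mu_iQ_i/V_i$. Until the abort, the counters thus coincide with independent stationary $M/M/\infty$ queues, which we continue up to time $H$.

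The Poisson tail bound gives $\mathbb P(|Q_i-V_i|\ge B_i-1)\le2e^{-c\Lambda^2}$. Counting initial violations and the expected number of exits from the permitted range, a counter causes an abort with probability $O(n_0He^{-c\Lambda^2})$, which is negligible.

\emph{The waste of one leg.} By duality, the conditional mean waste in (ii) is
\[
W(\nu_x,\pi)-\int u\,d(\pi-\nu_x)=\sup_\psi\int h\,d(\pi-\nu_x),\qquad h=\psi-u,
\]
where $\psi$ ranges over $1$-Lipschitz functions. Let $\bar h=\int h\,d\mu'$. Integrate $\nabla h$ along the segment from $y$ to a $\mu'$-distributed point, and use polar coordinates about $y$. Since $\Omega$ is convex and $\mu'$ has a bounded density, this gives a kernel $K$, independent of $h$, with
\begin{equation}\label{eq:kernel}
h(y)-\bar h=\int_\Omega K(y,z)\cdot\nabla h(z)\,dz,\qquad |K(y,z)|\le\frac{C}{|y-z|}.
\end{equation}
Let $\bar\pi$ equal $(1+\theta_i)\mu'/\kappa$ on $C_i$, and write
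\[
\pi-\nu_x=(\pi-\bar\pi)+(\bar\pi-\mu')+(\mu'-\mu+\nu-\nu_x)+(\mu-\nu).
\]
We integrate $h$ against the four terms. The first gives at most $C\sum_i|C_i|\osc_{C_i}h\le\Delta(\psi)/2+\Ot(a^{1+\alpha})$. The second gives $\kappa^{-1}\sum_i\theta_i\int_{C_i}(h-\bar h)\,d\mu'$. The third gives at most $Ca\int|h-\bar h|\le Ca\int|\nabla h|$. The fourth gives $-\Delta(\psi)$. Define
\[
F(z)=2\Big|\sum_i\theta_i\int_{C_i}K(y,z)\,\mu'(dy)\Big|+Ca .
\]
By \eqref{eq:Delta}, \eqref{eq:kernel} and $|\nabla h|\le2$, the sum of the four contributions is at most
\[
\Ot(a^{1+\alpha})+\int\Big(F|\nabla h|-\frac\sigma4|\nabla h|^2\Big)
\le\Ot(a^{1+\alpha})+\int\min\Big\{2F,\frac{F^2}{\sigma}\Big\}=:\Gamma(Q).
\]

Under the stationary law, the $\theta_i$ are independent and centered, with $\|\theta_i\|_k^2=O(1/V_i)=O(a/t_i)$. For $k\ge2$, the Marcinkiewicz--Zygmund and Minkowski inequalities give the first bound below. For the second, split each integral at $|y-z|=a$ and apply Cauchy--Schwarz to the outer part:
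\begin{align*}
\|F(z)\|_k^2&\le Ca^2+C\sum_i\frac a{t_i}\Big(\int_{C_i}\frac{dy}{|y-z|}\Big)^2\\
&\le Ca^2+C\sum_i\frac{a|C_i|}{t_i}\int_{C_i\cap\{|y-z|>a\}}\frac{dy}{|y-z|^2}=O\big(a^2\log(1/a)\big).
\end{align*}
Using this for $k$ and $2k$, Minkowski's inequality and \eqref{eq:H} yield
\[
\|\Gamma(Q)\|_k\le\Ot(a^{1+\alpha})+\Ot(1)\int_\Omega\frac{a^2}{\max\{\sigma,a\}}=\Ot(a^{1+\alpha})=\Ot(\eps/\Lambda).
\]

\emph{The total waste.} Let $w$ be the total waste until the abort. It accumulates in bounded jumps, and its compensator is at most $\tilde w=2\int_0^H\Gamma(Q(\tau))\,d\tau$. For integer $k$, the compensation formula gives $\E w^k\le k\,\E[(w+C)^{k-1}\tilde w]$. By H\"older's inequality,
\[
\|w\|_k=O(1+\|\tilde w\|_k)=\Ot(\eps L/\Lambda).
\]

Before the abort the vehicle never idles, and the sets of drawn and served requests differ by $O(n_0)$ elements. Summing \eqref{eq:time} shows that at every real time $t$ up to the abort,
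\begin{equation}\label{eq:track}
\Big|\sum_{j\le d(t)}S_j-t\Big|\le w+O(n_0).
\end{equation}
Outside an event of negligible probability, no counter causes an abort, $w\le\eps L$, and the work drawn by virtual time $H$ exceeds $2L$. Then \eqref{eq:track} shows that the abort comes after real time $L$, so \eqref{eq:track} holds on $[0,L]$. On the exceptional event, the supremum in (b) is at most $L+Cd(L)$, which contributes negligibly. This proves (b).
\end{proof}

\section{Extensions}
We now turn to densities for which the empty flow is weak or absent on part of the region. Both lower bounds in this section come from the following localized form of the nearest-neighbor argument of \citet{BvR}.

\begin{proposition}\label{prop:local}
Let $\psi$ be $1$-Lipschitz and constant on the part of $\Omega$ within distance $2\tau$ of a point $x_0$. Suppose $v=\mathbb P(|Y-x_0|\le\tau)>0$. If $\rho\in[1/2,1)$, every policy with $T<\infty$ satisfies
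\[
\Delta(\psi)+\eps\ge c\,v\min\Big\{\tau,\sqrt{v/(1+T)}\Big\},
\]
where $c>0$ depends only on $m$ and on upper bounds for $\|f\|_\infty$, $\bar s$ and $1/\bar s$.
\end{proposition}

\begin{proof}
Put $t_0=8(1+T)/v$ and $r=\min\{\tau,c_1/\sqrt{t_0}\}$, with $c_1\le1$ to be chosen. Call a request \emph{slow} if it stays in the system longer than $t_0$. By the definition of $T$, the expected number of slow arrivals in $[0,t]$ is at most $\lambda tv/8+o(t)$.

Consider a request $i$ that arrives by time $t-t_0-1$, is not slow, and has $|Y_i-x_0|\le\tau$. Suppose its vehicle next picks up a request $j$ within time $r$ of delivering $i$. Then either $j$ is slow, or $|X_j-Y_i|\le r$ and the two arrival times differ by at most $t_0+1$. The expected number of pairs of the latter kind is at most
\[
\lambda tv\cdot2\lambda(t_0+1)\,\pi r^2\|f\|_\infty\le\lambda tv/4
\]
for small $c_1$. Each slow $j$ follows at most one $i$. So in expectation, at least $\lambda tv/2-o(t)$ deliveries are followed by an interval of length $r$ in which the vehicle is empty and stays where $\psi$ is constant.

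Define $Z$ as in the proof of \eqref{eq:lower}, with $\psi$ in place of $u$. An arrival now adds $\bar s-\Delta(\psi)$ on average, and a vehicle's value is constant during the intervals just found. Therefore
\[
C(1+\E N(t))\ge\E Z(t)\ge\lambda t(\bar s-\Delta(\psi))-mt+\lambda tvr/2-o(t).
\]
Since $\liminf_t\E N(t)<\infty$, we get $vr/2\le\Delta(\psi)+m\eps/\lambda$.
\end{proof}

\subsection{Weak imbalance: $\alpha\le1/2$}
In this range the pool of requests needed for efficient routing can be as large as the queueing backlog, or larger.

\begin{theorem}\label{thm:weak}
Let $0<\alpha\le1/2$ and $\gamma=(2-\alpha)/(1+\alpha)$.
\begin{enumerate}[(a)]
\item If \eqref{eq:H} holds, then $T^\star\le\eps^{-\gamma-o(1)}$.
\item There are positive Lipschitz densities satisfying \eqref{eq:H} for which $T^\star\ge c\,\eps^{-\gamma}$ for small $\eps$. When $\alpha=1/2$, they can be chosen so that \eqref{eq:main} fails.
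\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from \eqref{eq:upper}, since $\gamma\ge1$ and $\eta$ is arbitrarily small.

For (b), let $\Omega$ be the unit disc, $k=2/\alpha$ and $0<\vartheta\le1/(2\pi)$. Take
\[
g=\frac1\pi,\qquad f(x)=\frac1\pi+\vartheta\big((k+1)|x|^{k-1}-(k+2)|x|^k\big).
\]
Then $\varphi=\operatorname{div}(\sigma x/|x|)$ with $\sigma(x)=\vartheta|x|^k(1-|x|)$. Integration by parts shows that $u(x)=-|x|$ is optimal and that $\sigma$ is the transport density. Thus \eqref{eq:H} holds.

Apply Proposition~\ref{prop:local} with $x_0=0$, $\psi(x)=-\max\{|x|,2\tau\}$ and $\tau=(\eps/\vartheta)^{1/(k+2)}$. Here $v=\tau^2$, and \eqref{eq:Delta} gives $\Delta(\psi)=\int_{|x|<2\tau}\sigma\le C\eps$. Hence, for small $\eps$,
\[
1+T^\star\ge c\,\tau^6\eps^{-2}=c\,\vartheta^{-6/(k+2)}\eps^{-\gamma},
\]
with $c$ independent of $\vartheta$. For $\alpha=1/2$ this gives $\liminf\eps T^\star\ge c/\vartheta$. The right side of \eqref{eq:main} is at most $s^\star/(2m)\le2/m$, so \eqref{eq:main} fails for small $\vartheta$.
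\end{proof}

Combining (a) with \eqref{eq:lower} and Proposition~\ref{prop:check}(b), we obtain $T^\star=\eps^{-1+o(1)}$ whenever $\varphi$ is continuously differentiable near $\Omega$ and $\nabla\varphi\ne0$ on $\{\varphi=0\}$.

\subsection{Balanced demand}
When $f=g$ there is no empty flow, and the quadratic gain disappears. This is the worst case.

\begin{theorem}\label{thm:balanced}
For all bounded densities, $T^\star=O(\eps^{-2})$. If $f=g$, then $T^\star=\Theta(\eps^{-2})$.
\end{theorem}

For the lower bound, apply Proposition~\ref{prop:local} with $\psi=0$, $x_0\in\Omega$ and $\tau=\operatorname{diam}\Omega$, so that $v=1$ and $\Delta(\psi)=0$. The upper bound places a first-come-first-served queue in front of the Hierarchical Greedy algorithm of \citet{Kanoria}. We need a drift estimate for that algorithm under nonuniform densities, and give it in the Appendix.

\section{Conclusion}
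The heavy-traffic delay of a pickup and delivery system is governed by its flow of empty vehicles. That flow uses up capacity through the term $W(\nu,\mu)$ in the load. Where it is present, however, it makes detours cheap. If it is small only on a sufficiently small set, the optimal delay is to first order that of a single queue with job sizes $S$, in which the largest jobs are made to wait. If it is absent, the delay exponent doubles.

Several questions remain. We have not identified a limiting constant when $f=g$, or under $(H_{1/2})$ alone. The lower bound \eqref{eq:lower} holds for dependent pickup and delivery points, but our policies use their independence. The policies also solve a transport problem at every dispatch, and it would be useful to know whether a simple greedy rule based on the waste $\omega$ attains the same order of delay.

\appendix
\section{Proof of Proposition~\ref{prop:check}}
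Let $E,E'\subset\Omega$ and $d,\tau>0$. Suppose that for each $x\in E$, the part of $\Omega$ within distance $d$ of $x$ lies in $E'$, and that on this part either $\varphi\ge\tau$ or $\varphi\le-\tau$. We claim that
\begin{equation}\label{eq:small}
|E\cap\{\sigma\le t\}|\le\frac{4t}{\tau d}\,|E'| .
\end{equation}

Almost every point of $E$ lies on a ray. This ray has length at least $d$, because $\int\varphi J=0$ along it. Cut it into equal segments of length between $d/2$ and $d$, and let $P$ be one that meets $E$. Then $P\subset E'$, and $I$ is monotone on $P$ with $|I'|\ge\tau J$. On $P\cap\{\sigma\le t\}$ we have $0\le I\le t\max_PJ$. By the concavity of $J$,
\[
\tau\int_{P\cap\{\sigma\le t\}}J\le t\max_PJ\le\frac{4t}{d}\int_PJ .
\]
Summing over segments and integrating over rays proves \eqref{eq:small}.

For (a), take $E=\{d<\operatorname{dist}(\cdot,\mathcal Z)\le2d\}$ and $E'=\{\operatorname{dist}(\cdot,\mathcal Z)\le3d\}$. Then $|E'|=O(d)$, so \eqref{eq:small} is $O(t)$. Sum over $d=t,2t,4t,\dots$ and add the $t$-neighborhood of $\mathcal Z$. This gives $|\{\sigma\le t\}|=O(t\log(1/t))$.

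For (b), take $E=\{2\tau<|\varphi|\le4\tau\}$, $E'=\{|\varphi|\le5\tau\}$ and $d=\tau/\operatorname{Lip}(\varphi)$. Then \eqref{eq:small} is $O(t/\tau)$. Sum over $\tau=\sqrt t,2\sqrt t,4\sqrt t,\dots$ and add the set $\{|\varphi|\le2\sqrt t\}$. This gives $O(\sqrt t)$. \qed

\section{Proof of Proposition~\ref{prop:cells}}
Let $\ell=\log(1/a)$ and $r(x)=\sigma(x)/\ell^2$. We discard the null family of rays on which the properties in Section~2.1 fail, and set $\sigma=0$ there.

\emph{Regularity along a ray.} Let $M=\max\{1,\|\varphi\|_\infty\}$, and let $d$ be the distance from $x$ to the nearer end of its ray. By concavity, $J\le2J(x)$ between $x$ and that end. Hence $\sigma(x)\le2Md$, and for small $a$ we have $r(x)\le\sigma(x)/(4M)\le d/2$.

Let $x'=x+se(x)$ with $|s|\le r(x)$. Then $x'$ lies on the ray, and concavity gives the first pair of inequalities below. These imply $|I(x')-I(x)|\le\frac32MJ(x)r(x)\le\frac38I(x)$, which gives the second pair:
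\begin{equation}\label{eq:reg}
\tfrac12J(x)\le J(x')\le\tfrac32J(x),\qquad \tfrac13r(x)\le r(x')\le3r(x).
\end{equation}

\emph{Nearby rays.} Suppose the rays through $x$ and $x'$ have directions $e$ and $e'$ and extend at least $t$ on both sides of these points. We use the standard estimate
\begin{equation}\label{eq:angle}
|e-e'|\le|x-x'|/t .
\end{equation}
It follows from $|e+e'|^2=4-|e-e'|^2$ and
\[
4t=[u(x+te)-u(x'-te')]+[u(x'+te')-u(x-te)]\le2\sqrt{|x-x'|^2+t^2|e+e'|^2}.
\]

\emph{Potentials near a ray.} Let $h=\psi-u$, and note that $h$ is nonincreasing along rays. Put $x_\pm=x\pm r(x)e(x)$ and $D(x)=h(x_-)-h(x_+)$, with $D=0$ where $\sigma=0$. Thus $D(x)$ is the integral of $1-\nabla\psi\cdot e$ over $[x_-,x_+]$. By \eqref{eq:reg}, the points $x$ for which this segment contains a given $x'$ lie within $3r(x')$ of $x'$ and satisfy $J(x)\le2J(x')$. Fubini's theorem on each ray and \eqref{eq:Delta} give
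\begin{equation}\label{eq:D}
\int_\Omega D\le12\,\Delta(\psi)/\ell^2 .
\end{equation}

Now let $r=r(x)>0$. Suppose $z\in\Omega$ satisfies $|z-x|\le r/2$ and is at distance $n$ from the line of the ray. Then $|z-x_-|+|z-x_+|\le2r+2n^2/r$. We have $\psi(z)\le\psi(x_-)+|z-x_-|$ and $u(z)\ge u(x_-)+2r-|z-x_+|$. These and the symmetric inequalities give
\begin{equation}\label{eq:sandwich}
h(x_+)-2n^2/r\le h(z)\le h(x_-)+2n^2/r .
\end{equation}

\emph{Bundles.} Tile the plane by squares of side $a$, called pixels. A \emph{piece} of length $t\in\{a,2a,4a,\dots\}$ is a segment of a ray that $u$ maps onto an interval $[jt,(j+1)t)$ with $j\in\mathbb Z$. It is \emph{regular} if $r\ge20t$ throughout it. A point $x$ on a regular piece lies on a unique maximal one, whose length we denote by $t(x)$. For all other points put $t(x)=a$. If $t\le r(x)/60$, then by \eqref{eq:reg} the piece of length $t$ through $x$ exists and is regular. Therefore
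\begin{equation}\label{eq:t}
t(x)\ge\max\{a,\,r(x)/120\}.
\end{equation}

A \emph{regular bundle} is the union of the maximal regular pieces that have a given interval of $u$-values and have their midpoints in a given pixel. An \emph{exceptional bundle} consists of the points of $\Omega$ in a given pixel that lie on no regular piece. The bundles partition $\Omega$, and $t(\cdot)$ is constant on each.

Suppose two regular pieces have the same interval of $u$-values and contain points $x,x'$ with $|x-x'|\le2a$. By \eqref{eq:angle}, their points at any common value of $u$ are at distance at most
\[
|x-x'|+|u(x)-u(x')|+t|e-e'|\le5a .
\]
This has two consequences. First, a regular bundle lies within $5a$ of each of its pieces. Second, a disc of radius $a$ meets $O(1)$ bundles of each length, since it meets at most three of the intervals of $u$-values. It therefore meets $O(\ell)$ bundles in all.

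\emph{Cells.} For each pixel meeting $\Omega$, choose a disc of radius $a$ centered at a point of $\Omega$ in that pixel. By convexity, the disc meets $\Omega$ in area at least $ca^2$. So some bundle occupies area at least $ca^2/\ell$ in the disc. Assign the pixel to such a bundle.

Let $E_i$ be the bundles that receive a pixel, and $t_i$ their values of $t(\cdot)$. Let $C_i$ be the part of $\Omega$ in the pixels assigned to $E_i$. Every point of $C_i$ is within $3a$ of $E_i$. If $E_i$ is regular, $C_i$ therefore lies within $8a$ of each piece of $E_i$. If $E_i$ is exceptional, $C_i$ has diameter at most $8a$. In both cases $|C_i|=O(at_i)$.

By \eqref{eq:reg}, $J$ varies by a factor of at most two on a regular piece. A disc of radius $a$ thus contains at most a fraction $4a/t_i$ of the mass of each piece of $E_i$, and so at most that fraction of the area of $E_i$. It follows that
\begin{equation}\label{eq:heavy}
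at_i\le C\ell\,|E_i| .
\end{equation}
For exceptional bundles \eqref{eq:heavy} is immediate. Since the $E_i$ are disjoint, \eqref{eq:t}, \eqref{eq:heavy} and \eqref{eq:H} give
\[
\sum_i\sqrt{t_i/a}\le C\ell a^{-3/2}\int_\Omega t(x)^{-1/2}dx\le\Ot(a^{-3/2})\int_\Omega\max\{\sigma,a\}^{-1/2}=\Ot(a^{-\beta}).
\]

Finally, let $E_i$ be regular, $x\in E_i$ and $z\in C_i$. Then $|z-x|\le9t_i\le r(x)/2$, and \eqref{eq:sandwich} applies with $n\le8a$. Hence
\[
\osc_{C_i}h\le D(x)+Ca^2/t(x)\qquad\text{for every }x\in E_i .
\]
This also holds for exceptional bundles, because $h$ is $2$-Lipschitz. Average over $x\in E_i$ and use \eqref{eq:heavy}, then \eqref{eq:D}, \eqref{eq:t} and \eqref{eq:H}:
\[
\sum_i|C_i|\osc_{C_i}h\le C\ell\int_\Omega\Big(D(x)+\frac{a^2}{t(x)}\Big)dx\le\frac C\ell\,\Delta(\psi)+\Ot(a^{1+\alpha}).
\]
This completes the proof. \qed

\section{Proof of the upper bound in Theorem~\ref{thm:balanced}}
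Assign each arrival to a uniformly random vehicle. It suffices to treat one vehicle, with Poisson arrivals of rate $\lambda/m$. Put $\eps'=(m/\lambda-\bar s)/3$, which is of order $\eps$.

\emph{The policy.} Enclose $\Omega$ in a square and subdivide it dyadically, down to leaves of side $a\in(\eps'/78,\eps'/39]$. A square $v$ of height $k$ has side $2^ka$. The vehicle keeps a buffer, which initially holds four phantoms in each leaf, with independent destinations of law $\nu$. A phantom outside $\Omega$ is picked up at its projection onto $\Omega$.

Let $n_v$ be the number of buffered requests in $v$. Define
\[
\gamma_k=4(4^k-3^k),\qquad e_v=n_v-\gamma_k ,
\]
and note that $\gamma_{k+1}=4(\gamma_k+3^k)$. Initially every $e_v$ is positive.

Step $j$ begins as soon as the vehicle is free and its $j$th request has arrived. The vehicle is at a point $y$, initially sampled from $\nu$. It samples $x_0$ given $y$ from an optimal coupling of $\nu$ and $\mu$, so that $\omega(y,x_0)=0$. It descends from the root toward $x_0$ as long as the next square has $e_v>0$. If it is blocked, it continues from the current square by repeatedly moving to the fullest child. It removes the oldest request in the leaf reached, adds the $j$th arrival to the buffer, and serves the removed request.

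The buffer has constant size $O(a^{-2})$, so the root always has $e_v>0$. If a square of height $k+1$ has positive $e_v$, its fullest child has $e_v>3^k$. Hence all $e_v$ stay nonnegative, and the leaf reached is nonempty.

\emph{The drift.} As in the proof of Lemma~\ref{lem:run}, reveal each destination only when it is used as $y$. Then $x_0$ and the new pickup point $X$ both have conditional law $\mu$. For a square $v$ of height $k$ other than the root, let $\Phi_v=((3^k-e_v)^+)^2$. There are three cases.
\begin{enumerate}[(i)]
\item If $e_v>3^k$, then $\Phi_v$ remains zero.
\item If $1\le e_v\le3^k$, then $v$ is not entered as a fullest child. So $e_v$ changes by at least $\mathbf 1_{X\in v}-\mathbf 1_{x_0\in v}$, which has mean zero. The mean increment of $\Phi_v$ is at most $2\mu(v)$.
\item If $e_v=0$, then $e_v$ changes by $\mathbf 1_{X\in v}$. The mean increment of $\Phi_v$ is at most $-3^k\mu(v)$.
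\end{enumerate}
The chosen pickup point $x$ satisfies $\omega(y,x)\le2|x-x_0|$. This is at most $3a$ if the descent is not blocked, and at most $6\cdot2^ka$ if it is blocked by a square of height $k$. The latter requires $x_0\in v$ for such a square with $e_v=0$.

Put $\Phi=6a\sum_v(2/3)^{k(v)}\Phi_v$, where $k(v)$ is the height of $v$. Let $\chi_j$ be the waste in step $j$ plus the increment of $\Phi$ in that step. Case (iii) pays for the blocked descents, so
\[
\E[\chi_j\mid\text{past}]\le3a+12a\sum_{k\ge0}(2/3)^k=39a\le\eps' .
\]
A step changes at most two squares of each height, so $|\chi_j|=O(1)$. There are $O(a^{-2}4^{-k})$ squares of height $k$, each contributing $O(6^ka)$ to $\Phi$, so $0\le\Phi=O(a^{-2})$.

\emph{The delay.} In any block of consecutive steps, the work served and the work added to the buffer differ by $O(a^{-2})$. Let $S_i$ be the work of the $i$th arrival, and $A_i$ the time from it to the next arrival. By \eqref{eq:time}, steps $j,\dots,n$ take total time at most $\sum_{i=j}^n(S_i+\chi_i)+O(a^{-2})$. By Lindley's formula, arrival $n+1$ waits to enter the buffer for at most
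\[
\max_{j\le n+1}\sum_{i=j}^n(S_i-A_i+2\eps')+\max_{j\le n+1}\sum_{i=j}^n(\chi_i-2\eps')+O(a^{-2}).
\]
Each maximum is a Lindley recursion. In its own filtration, it has increments with conditional mean at most $-\eps'$ and bounded second moment. By \eqref{eq:kingman}, the average expectation of each is $O(1/\eps)$. By Little's law, the mean number waiting to enter the buffer is $O(\eps^{-2})$. The buffer itself holds $O(\eps^{-2})$ requests, so $T=O(\eps^{-2})$. \qed

\end{document}
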